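\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Elementary bounds for the $(0,a)$-generalized Fourier kernel]{Elementary proofs of the bounds for the $(0,a)$-generalized Fourier kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give short proofs of the estimates of De Bie, Lian and Maes for the kernel of the $(0,a)$-generalized Fourier transform on $\mathbb{R}^{m}$. Their polynomial bound is obtained by cutting the kernel series in two. The argument gives a smaller exponent and applies to every $a>0$ and $m\ge 2$. Next, we deduce their bound on an angular domain and their uniform bound in dimension two from one integral formula. Finally, the same formula yields the finer growth orders of Taira and Tamori, with no use of asymptotic expansions or stationary phase.
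\end{abstract}

\maketitle

\section{Introduction}

Ben Sa\"id, Kobayashi and {\O}rsted \cite{bko} placed the Fourier transform in a family of unitary operators $\mathcal{F}_{\kappa,a}$, indexed by a Dunkl multiplicity $\kappa$ and a number $a>0$. We are concerned with $\kappa\equiv0$, where one obtains the radially deformed Fourier transform
\[
\mathcal{F}_{a}=e^{\frac{i\pi(m+a-2)}{2a}}\exp\left[\frac{i\pi}{2a}\left(|x|^{2-a}\Delta-|x|^{a}\right)\right]
\]
on $L^{2}(\mathbb{R}^{m},|x|^{a-2}\dd x)$. Up to a normalizing constant, its integral kernel is the following series, see \cite{bko} or \cite[\S1]{dlm}.

\begin{definition}
Let $a>0$ and $m\ge2$. For nonzero $x,y\in\mathbb{R}^{m}$ making an angle $\theta\in[0,\pi]$, put
\[
z=|x||y|,\quad \xi=\cos\theta,\quad \lambda=\frac{m-2}{2},\quad b=\frac2a,\quad w=bz^{a/2},\quad \nu_{k}=b(k+\lambda).
\]
The $(0,a)$-generalized Fourier kernel is
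\begin{equation}\label{ks}
K_{a}^{m}(x,y)=c_{a,m}\,z^{-\lambda}S(w,\xi),\qquad
S(w,\xi)=\sum_{k=0}^{\infty}e^{-i\pi\nu_{k}/2}J_{\nu_{k}}(w)Z_{k}(\xi),
\end{equation}
where $c_{a,m}=e^{i\pi\lambda/a}a^{b\lambda}\Gamma(1+b\lambda)$ and $Z_{k}=\frac{k+\lambda}{\lambda}C_{k}^{(\lambda)}$. For $m=2$, this means $Z_{0}=1$ and $Z_{k}(\xi)=2\cos k\theta$ for $k\ge1$. At $z=0$, the kernel takes its limiting value $1$.
\end{definition}

Constales, De Bie and Lian \cite{cdl} proved that $|K_{a}^{m}|\le1$ when $2/a\in\mathbb{N}$. Gorbachev, Ivanov and Tikhonov \cite{git} showed that this inequality fails when $a>1$ and $a\neq2$. De Bie, Lian and Maes \cite{dlm} then found that the kernel can be unbounded: for $a=4$ and even $m$, its exact order of growth is $z^{\lambda}$. Their general bound \cite[Theorem 3.3]{dlm} reads
\begin{equation}\label{old}
\left|K_{p/q}^{m}(x,y)\right|\le C(1+|x||y|)^{\frac{3mp}{2}-m+2},\qquad p,q\in\mathbb{N},\quad m \text{ even}.
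\end{equation}
It is proved by factoring the Laplace transform of the kernel and inverting the resulting terms. By means of Prabhakar functions, they also showed that the kernel is bounded on an angular domain \cite[Theorem 4.10]{dlm}, and everywhere when $m=2$ and $a=2^{\ell}/n$ \cite[Theorem 5.4]{dlm}.

The strongest general estimates that we know are due to Taira and Tamori \cite[Theorem 1.4]{tt}. In our notation, they obtain the exponent $(a-1)\lambda$ for all $a>0$, and the exponent $(a/2-1)\lambda$ for $a>1$ when $\theta$ stays away from $\pi$. This contains \eqref{old} and the two dimensional bound. Their proof uses symbol estimates for Bessel functions in three regimes, expansions of Gegenbauer polynomials, and a discrete stationary phase method.

Our aim is to simplify the proofs. We first show that \eqref{old} needs no cancellation at all. Only the first $O(w)$ terms of \eqref{ks} matter, and the triangle inequality already gives a better bound. The other estimates come from inserting Schl\"afli's integral in \eqref{ks}, which turns the sum into a Poisson kernel. The angular bound then follows because this kernel is odd. The two dimensional bound follows because its real part is positive when $m=2$. The exponents of \cite{tt} follow by taking absolute values along a suitable contour. Besides \eqref{ks}, we use only classical formulas from \cite{olb}. The results are listed in Table \ref{tab}.

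Summing under Schl\"afli's integral is not a new idea. Integrals of this type go back to Sommerfeld and Carslaw. The method was applied to the Schr\"odinger kernel on flat cones, which corresponds to $m=2$, by Ford \cite{ford} and Zhang \cite{zh}; see \cite{jz} for cones of higher dimension. The Poisson kernel was used to sum \eqref{ks} in the Laplace domain in \cite{cdl}. Moreover, Taira and Tamori announce in \cite{tt} a sequel based on Ford's contour deformation, which we have not seen.

\begin{table}[ht]
\centering
\caption{Estimates for $|K_{a}^{m}(x,y)|$ proved below}
\label{tab}
\begin{tabular}{ccccc}
\toprule
$m$ & $a$ & angle & Theorem & bound\\
\midrule
$\ge2$ & $>0$ & all & \ref{main} & $C(1+z)^{a(m-1)/2-\lambda}$\\
$\ge2$ & $>2$ & $\theta\ge\theta_{0}>2\pi/a$ & \ref{sector} & $C(1+z)^{-\lambda}$\\
$2$ & $>0$ & all & \ref{two} & $1+a$\\
$\ge2$ & $>0$ & all & \ref{fine} & $C(1+z)^{(a-1)\lambda}$\\
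$\ge2$ & $>1$ & $\theta\le\theta_{1}<\pi$ (all if $a>2$) & \ref{fine} & $C(1+z)^{(a/2-1)\lambda}$\\
\bottomrule
\end{tabular}
\end{table}

The paper is arranged as follows. Section \ref{sec2} contains the whole proof of \eqref{old}. Section \ref{sec3} gives the integral formula and the angular bound, and Section \ref{sec4} treats dimension two. In Section \ref{sec5}, we lower the growth order. Throughout, $C$ and $c$ are positive constants depending only on $a$, $m$ and, where they occur, $\theta_{0}$ and $\theta_{1}$.

\section{A polynomial bound for the $(0,a)$-generalized Fourier kernel}\label{sec2}

In this section, we estimate the series \eqref{ks} term by term. For $\nu\ge0$ and $w>0$, we have (see \cite[10.14.1, 10.14.4]{olb})
\begin{equation}\label{bes}
|J_{\nu}(w)|\le1,\qquad |J_{\nu}(w)|\le\frac{(w/2)^{\nu}}{\Gamma(\nu+1)}.
\end{equation}
For $m\ge3$, the inequality $|C_{k}^{(\lambda)}(\xi)|\le C_{k}^{(\lambda)}(1)=\binom{k+m-3}{k}$ (see \cite[18.14.4]{olb}) gives
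\begin{equation}\label{geg}
|Z_{k}(\xi)|\le2(1+k)^{m-2},
\end{equation}
and this is evident for $m=2$.

\begin{theorem}\label{main}
Let $a>0$ and $m\ge2$. Then
\[
\left|K_{a}^{m}(x,y)\right|\le C(1+|x||y|)^{\frac{a(m-1)}{2}-\frac{m-2}{2}}
\]
for all $x,y\in\mathbb{R}^{m}$. In particular, \eqref{old} holds.
\end{theorem}

\begin{proof}
If $w\le1$, then $(w/2)^{\nu_{k}}\le w^{b\lambda}=b^{b\lambda}z^{\lambda}$. Hence \eqref{bes} and \eqref{geg} yield
\begin{equation}\label{small}
\left|K_{a}^{m}(x,y)\right|\le C\sum_{k=0}^{\infty}\frac{(1+k)^{m-2}}{\Gamma(\nu_{k}+1)}\le C,\qquad w\le1.
\end{equation}
Now let $w\ge1$. For $k>ew/b$ we have $\nu_{k}>ew$. Since $\Gamma(\nu+1)\ge(\nu/e)^{\nu}$, the second bound in \eqref{bes} gives $|J_{\nu_{k}}(w)|\le(ew/(2\nu_{k}))^{\nu_{k}}\le2^{-bk}$. For the other $k$ we use the first bound. Thus
\[
|S(w,\xi)|\le2\sum_{k\le ew/b}(1+k)^{m-2}+2\sum_{k>ew/b}(1+k)^{m-2}2^{-bk}\le Cw^{m-1}.
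\]
As $w=bz^{a/2}$, the stated bound follows from \eqref{ks}. When $a=p/q$, its exponent is at most $mp/2$, which is less than $3mp/2-m+2$.
\end{proof}

\begin{remark}
The estimate \eqref{small} is the usual proof that the series converges, see \cite[Lemma 4.17]{bko}. Termwise estimates for large $w$ are discussed in \cite[\S1.3]{tt}. They are set aside there because they cannot give the uniform bounds sought in that paper.
\end{remark}

\section{Schl\"afli's integral and kernel estimates}\label{sec3}

In this section, we write $S$ as an integral of elementary functions and read off the bound on an angular domain. For $\re t>0$, let
\begin{equation}\label{poi}
P(t)=\sum_{k=0}^{\infty}Z_{k}(\xi)e^{-\nu_{k}t}=\frac{2^{-\lambda}\sinh bt}{(\cosh bt-\xi)^{\lambda+1}},
\end{equation}
with the branch that is positive for $t>0$. The second equality is the Poisson kernel expansion $\sum_{k}Z_{k}(\xi)r^{k}=(1-r^{2})(1-2\xi r+r^{2})^{-\lambda-1}$ at $r=e^{-bt}$. For $\lambda=0$ this is a sum of geometric series. For $\lambda>0$ it follows by applying $1+\lambda^{-1}r\partial_{r}$ to the generating function $\sum_{k}C_{k}^{(\lambda)}(\xi)r^{k}=(1-2\xi r+r^{2})^{-\lambda}$.

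\begin{lemma}\label{rep}
For all $w>0$ and $\sigma>0$,
\begin{equation}\label{int}
\begin{split}
S(w,\xi)={}&\frac{1}{2\pi}\int_{-\pi}^{\pi}e^{-iw\cosh(\sigma+i\tau)}P(\sigma+i\tau)\dd\tau\\
&+\frac1\pi\int_{\sigma}^{\infty}e^{iw\cosh s}\im P(s+i\pi)\dd s.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_{\sigma}$ be the polygonal path from $\infty-i\pi$ through $\sigma-i\pi$ and $\sigma+i\pi$ to $\infty+i\pi$. For $\nu\ge0$ and $\re\zeta>0$, Schl\"afli's formula \cite[\S10.32(ii)]{olb} states that
\[
I_{\nu}(\zeta)=\frac{1}{2\pi i}\int_{\gamma_{\sigma}}e^{\zeta\cosh t-\nu t}\dd t.
\]
Combining the two rays, we get
\[
I_{\nu}(\zeta)=\frac{1}{2\pi}\int_{-\pi}^{\pi}e^{\zeta\cosh(\sigma+i\tau)}e^{-\nu(\sigma+i\tau)}\dd\tau
+\frac1\pi\int_{\sigma}^{\infty}e^{-\zeta\cosh s}\im e^{-\nu(s+i\pi)}\dd s.
\]
The last integrand vanishes if $\nu=0$ and is dominated by $e^{-\nu s}$ otherwise. We may therefore let $\zeta\to-iw$, and the left side tends to $e^{-i\pi\nu/2}J_{\nu}(w)$. Now take $\nu=\nu_{k}$, multiply by $Z_{k}(\xi)$ and sum over $k$. Since $\sigma>0$, the bound \eqref{geg} justifies summing under the integrals.
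\end{proof}

\begin{theorem}\label{sector}
Let $m\ge2$ and $2\pi/a<\theta_{0}\le\pi$. Then
\[
\left|K_{a}^{m}(x,y)\right|\le C(1+|x||y|)^{-\frac{m-2}{2}}\qquad\text{whenever }\theta\ge\theta_{0}.
\]
\end{theorem}

\begin{proof}
The even function $\cosh bt-\cos\theta$ is positive on the real axis. Its zeros $i(\pm\theta+2\pi j)/b$, $j\in\mathbb{Z}$, lie outside the strip $|\im t|<\theta_{0}/b$. Hence $P$ extends to an odd holomorphic function on this strip. As $\theta_{0}/b>\pi$, we can let $\sigma\to0$ in \eqref{int}. The first integrand becomes odd in $\tau$, and so
\[
S(w,\xi)=\frac1\pi\int_{0}^{\infty}e^{iw\cosh s}\im P(s+i\pi)\dd s.
\]
On the compact set $0\le s\le1$, $\theta_{0}\le\theta\le\pi$, the function $|P(s+i\pi)|$ is continuous and thus bounded. For $s\ge1$, we have
\[
|\im P(s+i\pi)|\le2\sum_{k:\,\nu_{k}>0}(1+k)^{m-2}e^{-\nu_{k}s},
\]
which is integrable on $[1,\infty)$. Therefore $|S(w,\xi)|\le C$. Together with \eqref{ks} and \eqref{small}, this proves the theorem.
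\end{proof}

\begin{remark}
In \cite[Theorem 4.10]{dlm}, the bound $|K_{a}^{m}|\le C$ is stated for $a>1$ under the conditions $\pi/a<\mu<\min\{\pi,2\pi/a\}$ and $|\arg e^{i(\pm\theta+\pi/a)}|\ge\mu$. The condition with the minus sign says that $|\pi/a-\theta|\ge\mu$, which forces $\theta\ge\mu+\pi/a>2\pi/a$. That result is thus contained in Theorem \ref{sector}. Its special case $a>4$, $\langle x,y\rangle\le0$ corresponds to $\theta_{0}=\pi/2$.
\end{remark}

\section{A uniform bound in dimension $2$}\label{sec4}

We now prove \cite[Theorem 5.4]{dlm} for every $a$, with an explicit constant. The boundedness of $K_{a}^{2}$ amounts to Ford's dispersive estimate on a flat cone \cite{ford}, and our argument is a variant of Zhang's proof of that estimate \cite{zh}.

\begin{theorem}\label{two}
Let $a>0$. Then $\left|K_{a}^{2}(x,y)\right|\le1+a$ for all $x,y\in\mathbb{R}^{2}$.
\end{theorem}

\begin{proof}
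Here $K_{a}^{2}=S$ and $P(t)=\frac12\sum_{\pm}\coth\frac{bt\pm i\theta}{2}$, that is,
\begin{equation}\label{p2}
P(s+i\tau)=\frac12\sum_{\pm}\frac{\sinh bs-i\sin(b\tau\pm\theta)}{\cosh bs-\cos(b\tau\pm\theta)}.
\end{equation}
The elementary integral
\[
\int_{0}^{\infty}\frac{|\sin\beta|}{\cosh bs-\cos\beta}\dd s=\frac{\pi-|\beta|}{b},\qquad0<|\beta|\le\pi,
\]
shows that the second term of \eqref{int} has modulus at most $1/b$.

In the first term, we fix $w$ and replace the exponential by $e^{-iw\cos\tau}$, from which it differs by $O(\sigma)$. By \eqref{poi}, $\sigma|P(\sigma+i\tau)|\le\sigma\coth(b\sigma/2)$. So this quantity stays bounded as $\sigma\to0$, and by \eqref{p2} it tends to $0$ for all but finitely many $\tau\in[-\pi,\pi]$. The error of the replacement therefore tends to $0$.

After the replacement, $\im P(\sigma+i\tau)$ drops out because it is odd in $\tau$. The function $\re P(\sigma+i\tau)$ is positive by \eqref{p2}, and it has period $2\pi/b$ and mean value $1$ by \eqref{poi}. Since $\lceil b\rceil$ periods cover $[-\pi,\pi]$, its contribution has modulus at most $\lceil b\rceil/b$. Letting $\sigma\to0$, we obtain $|S|\le(\lceil b\rceil+1)/b\le1+a$.
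\end{proof}

\begin{remark}
As in \cite[Theorem 5.5]{dlm}, interpolation with the unitarity of $\mathcal{F}_{a}$ gives the Hausdorff--Young inequality on $\mathbb{R}^{2}$, here for every $a>0$.
\end{remark}

\section{Smaller growth orders}\label{sec5}

In this last section, we show that Lemma \ref{rep} also gives the exponents of \cite{tt}. We call a piecewise smooth arc \emph{monotone} if its real and imaginary parts are both monotone.

\begin{lemma}\label{arc}
Let $\lambda>0$ and $\delta>0$. Let $\gamma$ be a path in $\re t>0$ whose image under $u=\cosh bt$ consists of $N$ monotone arcs, on which $|u-\xi|\ge\delta$. Then
\[
\int_{\gamma}|P(t)|\,|{\rm d}t|\le CN\delta^{-\lambda}.
\]
\end{lemma}

\begin{proof}
By \eqref{poi}, $|P(t)|\,|{\rm d}t|=2^{-\lambda}b^{-1}|u-\xi|^{-\lambda-1}|{\rm d}u|$. Write $u-\xi=v_{1}+iv_{2}$. Then $|{\rm d}u|\le|{\rm d}v_{1}|+|{\rm d}v_{2}|$ and $|u-\xi|\ge\max\{\delta,|v_{j}|\}$ for $j=1,2$. So each arc contributes at most $C\int_{\mathbb{R}}\max\{\delta,|v|\}^{-\lambda-1}\dd v\le C\delta^{-\lambda}$.
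\end{proof}

\begin{theorem}\label{fine}
Let $a>0$ and $m\ge2$.
\begin{enumerate}
\item For all $x,y\in\mathbb{R}^{m}$, we have $|K_{a}^{m}(x,y)|\le C(1+|x||y|)^{(a-1)\lambda}$.
\item If $a>1$ and $\theta\le\theta_{1}<\pi$, then $|K_{a}^{m}(x,y)|\le C(1+|x||y|)^{(a/2-1)\lambda}$. When $a>2$, one may take $\theta_{1}=\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{two} and \eqref{small}, we may assume that $\lambda>0$ and $w\ge1$. We have to show that $|S|\le Cw^{2\lambda}$ in (1) and $|S|\le Cw^{\lambda}$ in (2). Choose $\sigma=1/w$. Since $P$ now decays exponentially, the two rays in \eqref{int} can be separated again:
\begin{equation}\label{loop}
S(w,\xi)=\frac{1}{2\pi i}\int_{\gamma_{\sigma}}e^{-iw\cosh t}P(t)\dd t.
\end{equation}
For $t=s+i\tau$, the exponential has modulus $\exp(w\sinh s\sin\tau)$, which is at most $e^{2}$ on $\gamma_{\sigma}$. The image of $\gamma_{\sigma}$ under
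\[
u=\cosh bt=\cosh bs\cos b\tau+i\sinh bs\sin b\tau
\]
consists of a number of monotone arcs depending only on $b$: we cut at the two corners and at the points of the vertical side where $b\tau\in\frac{\pi}{2}\mathbb{Z}$. Moreover, from $u-\xi=2\sinh\frac{bt+i\theta}{2}\sinh\frac{bt-i\theta}{2}$ we get
\begin{equation}\label{dist}
|u-\xi|^{2}=\bigl(\cosh bs-\cos(b\tau+\theta)\bigr)\bigl(\cosh bs-\cos(b\tau-\theta)\bigr).
\end{equation}

(1) On $\gamma_{\sigma}$, both factors in \eqref{dist} are at least $\cosh b\sigma-1\ge b^{2}\sigma^{2}/2$. Lemma \ref{arc} with $\delta=b^{2}\sigma^{2}/2$ gives $|S|\le Cw^{2\lambda}$.

(2) The mean of the two factors is at least $1-\cos b\tau\cos\theta$. This does not vanish on the compact set $1\le|\tau|\le\pi$, $0\le\theta\le\theta_{1}$. Indeed, $\cos b\tau\ne1$ there because $b<2$, while $\cos\theta\neq-1$ if $\theta_{1}<\pi$, and $\cos b\tau\ne-1$ if $a>2$. Hence one factor is at least $c$, and $|u-\xi|\ge c\sigma$ on the part of $\gamma_{\sigma}$ where $|\tau|\ge1$.

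It remains to move the segment from $\sigma-i$ to $\sigma+i$. The map $u=\cosh bt$ sends the half strip $s>0$, $|\tau|<\pi/b$ conformally onto $\mathbb{C}\setminus(-\infty,1]$. The part $|\tau|\le1$ corresponds to the points on or to the right of the curve $H=\{\cosh b(s+i):s\in\mathbb{R}\}$, which is a graph over the imaginary axis. The endpoints of our segment go to points $u_{\pm}\in H$ with imaginary parts $\pm h$, where $h=\sinh b\sigma\sin b$ satisfies $c\sigma\le h\le C\sigma$. Between them, $H$ lies in $\re u\le\cosh2<4$. By Cauchy's theorem, we may replace the segment in \eqref{loop} by the preimage of the polygonal path
\[
u_{-}\longrightarrow4-ih\longrightarrow4+ih\longrightarrow u_{+}.
\]
This path consists of three monotone arcs, on which $|u-\xi|\ge\min\{h,3\}\ge c\sigma$. On its preimage we have $|\tau|\le1$ and $s\le C$, so that
\[
|\sinh s\sin\tau|\le C|\sinh bs\sin b\tau|=C|\im u|\le C/w.
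\]
The exponential is thus bounded on the whole new contour. Lemma \ref{arc} with $\delta=c\sigma$ gives $|S|\le Cw^{\lambda}$.
\end{proof}

\begin{remark}
For $a=4$, the exponent in (2) is $(m-2)/2$. This is the bound of \cite[Theorem 2.5]{dlm}, where it is proved, and shown to be optimal, for even $m$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{bko} S. Ben Sa\"id, T. Kobayashi, B. {\O}rsted, Laguerre semigroup and Dunkl operators, {\em Compos. Math.} {\bf 148} (2012), 1265--1336.

\bibitem{cdl} D. Constales, H. De Bie, P. Lian, Explicit formulas for the Dunkl dihedral kernel and the $(\kappa,a)$-generalized Fourier kernel, {\em J. Math. Anal. Appl.} {\bf 460} (2018), 900--926.

\bibitem{dlm} H. De Bie, P. Lian, F. Maes, Bounds for the kernel of the $(\kappa,a)$-generalized Fourier transform, arXiv:2310.14229.

\bibitem{ford} G.A. Ford, The fundamental solution and Strichartz estimates for the Schr\"odinger equation on flat Euclidean cones, {\em Comm. Math. Phys.} {\bf 299} (2010), 447--467.

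\bibitem{git} D.V. Gorbachev, V.I. Ivanov, S.Yu. Tikhonov, On the kernel of the $(\kappa,a)$-generalized Fourier transform, {\em Forum Math. Sigma} {\bf 11} (2023), doi:10.1017/fms.2023.69.

\bibitem{jz} Q. Jia, J. Zhang, Pointwise dispersive estimates for Schr\"odinger and wave equations in a conical singular space, arXiv:2411.16029.

\bibitem{olb} F.W.J. Olver, D.W. Lozier, R.F. Boisvert, C.W. Clark (eds.), {\em NIST handbook of mathematical functions,} Cambridge University Press, 2010.

\bibitem{tt} K. Taira, H. Tamori, Strichartz estimates for the $(k,a)$-generalized Laguerre operators, {\em SIGMA} {\bf 21} (2025), 014, arXiv:2308.16815.

\bibitem{zh} J. Zhang, Resolvent and spectral measure for Schr\"odinger operators on flat Euclidean cones, arXiv:2010.12838.

\end{thebibliography}

\end{document}
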